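\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbf Z}
\def\R{\mathbf R}
\def\T{\mathbf T}
\def\ee{\mathbf E}
\def\pp{\mathbf P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\f{\varphi}
\def\e{\epsilon}

\title{A Short Proof of Gaussian Fluctuations\\ for Internal DLA on Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Internal diffusion-limited aggregation (internal DLA) builds a random
set one site at a time. On the cylinder $\Z_N\times\Z$, where
$\Z_N=\Z/N\Z$ and $N\ge3$, the initial set is
$A(0)=\{(n_1,n_2):n_2\le0\}$. At step $t$, a new simple random walk leaves
a uniformly chosen site of the row $n_2=0$. It stops at the first site
$Z_t=(X_t,Y_t)$ that it visits outside $A(t-1)$, and
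\[
A(t)=A(t-1)\cup\{Z_t\}.
\]
Jerison, Levine and Sheffield \cite{JLS} showed that the fluctuations of
this process tend to the Gaussian Free Field. We give a short,
self-contained proof of both of their central limit theorems.

The model goes back to Meakin and Deutch \cite{MD}, whose 1986
simulations suggested that in two dimensions a cluster of diameter $N$
has a boundary of typical roughness $\sqrt{\log N}$. In 1992, Lawler,
Bramson and Griffeath \cite{LBG} proved that a point source in $\Z^d$
produces a ball. Bounds of logarithmic type on the largest deviation
from the ball were found in 2010 by Asselah and Gaudilli\`ere \cite{AG}
and by Jerison, Levine and Sheffield \cite{JLS12}, who then identified
the average fluctuations \cite{JLS14}.

The earlier proofs on the cylinder begin by controlling the largest
deviation. The argument of \cite{JLS} rests on a logarithmic bound,
stated there and later proved by Levine and Silvestri \cite{LS} with the
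iterative method of \cite{JLS12}. It also uses the thin tentacle lemma
of \cite{JLS12} and a barrier estimate for harmonic measure. In 2026,
Bou-Rabee, Silvestri and Yadin \cite{BSY} extended the fixed-time
theorem, for test functions of horizontal mean zero, to many
vertex-transitive bases. They prove a weaker maximal bound, using
Freedman's inequality and the ghost particles of \cite{LBG}, and
supplement it with the abelian property and the Efron--Stein inequality.

None of these ingredients is needed here. We apply optional stopping to
the potential generated by the cluster itself. The result is an exact
identity, \eqref{identity} below, which bounds the \emph{mean square}
deviation by $\log N$. That bound turns out to be enough.

Several parts of the argument are borrowed. The martingales built from
harmonic exponentials, the replacement of a test function by a harmonic
one, and the integration over time all come from \cite{JLS14,JLS}. The
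product used in Lemma \ref{clt} is McLeish's \cite{McL}, whose theorem
is also used in \cite{BSY}. The identity was suggested by the classical
monotonicity of nonlinear diffusions in the $H^{-1}$ norm \cite{Br}. It
is also related in spirit to the use of a quadratic weight by Levine
and Peres \cite{LP} to find the shape of rotor-router aggregation.

Section 2 contains the statements, and Section 3 the mean square bound.
The two limit theorems are deduced in Sections 4 and 5. Section 6
treats the rate of convergence and higher dimensions.

\section{Main results for the cylinder}

Let $\T=\R/\Z$. To a site $n$ attach the square
\[
Q_N(n)=\Big(\frac{n_1-1}N,\frac{n_1}N\Big]\times
\Big(\frac{n_2-1}N,\frac{n_2}N\Big]\subset\T\times\R,
\]
and let $A_N(T)$ be the union of the squares attached to $A(T)$. All
growth takes place in $\T\times(0,\infty)$, and integrals with no
differential are area integrals in this half-cylinder. Following
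\cite{JLS}, we fix a real test function
\[
\f(x,y)=\sum_{|k|\le K}\alpha_k(y)e^{2\pi ikx},\qquad
\alpha_k\in C_c^\infty(0,\infty),\quad \alpha_{-k}=\overline{\alpha_k}.
\]

The first theorem concerns the discrepancy at a single time,
\[
D_{N,T}=N\big(1_{A_N(T)}-1_{\{y\le T/N^2\}}\big).
\]

\begin{theorem}[{\cite[Theorem 3]{JLS}}]\label{circle}
Fix $y_0>0$ and put $T=\lfloor y_0N^2\rfloor$. The law of
$\int D_{N,T}\,\f$ converges, as $N\to\infty$, to the centered Gaussian
law of variance
\[
\sum_{0<|k|\le K}\frac{1-e^{-4\pi|k|y_0}}{4\pi|k|}\,|\alpha_k(y_0)|^2.
\]
\end{theorem}

The second concerns the whole history. Release the particles at the
jumps of an independent Poisson process of rate one. Then $Z_t$ is
occupied at time $F(Z_t)=\xi_1+\dots+\xi_t$, where the $\xi_j$ are
independent exponential variables of mean one. The lateness function is
\[
L_N(x,y)=F(n)/N-Ny,\qquad (x,y)\in Q_N(n).
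\]

\begin{theorem}[{\cite[Theorem 4]{JLS}}]\label{gff}
The law of $\int L_N\,\f$ converges, as $N\to\infty$, to the centered
Gaussian law of variance
\[
S^2(\f)=\sum_{|k|\le K}\int_0^\infty|\beta_k(y)|^2\,dy,\qquad
\beta_k(y)=\int_y^\infty\alpha_k(s)e^{2\pi|k|(y-s)}\,ds.
\]
\end{theorem}

To recognize this variance, put $\kappa=2\pi|k|$ and expand the square.
The $k$th term is the quadratic form in $\alpha_k$ with kernel
\[
\int_0^{s\wedge s'}e^{\kappa(2y-s-s')}\,dy
=\frac{e^{-\kappa|s-s'|}-e^{-\kappa(s+s')}}{2\kappa},
\]
read as $s\wedge s'$ when $k=0$. This is the Dirichlet Green function of
$\kappa^2-d^2/dy^2$ on $(0,\infty)$. Hence $S^2(\f)$ is the squared
dual Dirichlet norm $\|\f\|_{H_0^*}^2$ of \cite{JLS}, that is, the
variance of the Gaussian Free Field with zero boundary values tested
against $\f$.\footnote{The explicit formula for this norm in the arXiv
version of \cite{JLS} is misprinted: the inner integral sign and the
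absolute value on $k$ are missing.}

Both theorems will follow from one estimate. If the rows filled in
order, the height of the $t$th particle would be within $1/2$ of
\[
h_t=\frac12+\frac{t-1/2}{N}.
\]

\begin{theorem}[Mean square fluctuations]\label{ms}
For all $N\ge3$ and $T\ge1$,
\[
\ee\sum_{t=1}^T(Y_t-h_t)^2\le T\log N.
\]
\end{theorem}

This is an upper bound at the scale $\sqrt{\log N}$ seen by Meakin and
Deutch.

\section{Internal DLA and a quadratic conservation law}

Write $\cF_t=\sigma(Z_1,\dots,Z_t)$ and
$\Delta v(n)=\sum_{m\sim n}(v(m)-v(n))$. Suppose that a function $v$ on
the cylinder is bounded on $A(0)$, has sum zero on the row $n_2=0$, and
satisfies $\Delta v=0$ on $A(t-1)$. Along the $t$th walk, stopped at
$Z_t$, it is a bounded martingale, so
\begin{equation}\label{mean}
\ee\big(v(Z_t)\mid\cF_{t-1}\big)=0.
\end{equation}
What we exploit is that $v$ may depend on $Z_1,\dots,Z_{t-1}$.

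For $k\in\Z$ define $q_k\ge0$ by $\sinh(q_k/2N)=|\sin(\pi k/N)|$.
Equivalently, $\cosh(q_k/N)+\cos(2\pi k/N)=2$, which says that the
functions $e^{(2\pi ikn_1\pm q_kn_2)/N}$ are harmonic. Put
\[
g(n)=\frac1N\sum_{k=1}^{N-1}
\frac{e^{(2\pi ikn_1-q_k|n_2|)/N}}{2\sinh(q_k/N)}.
\]
This function is real, even and bounded, and has sum zero on each row.
It is positive definite, because for $0<\rho<1$ the numbers $\rho^{|j|}$
are the Fourier coefficients of the Poisson kernel. The $k$th summand
has Laplacian $-e^{2\pi ikn_1/N}1_{\{n_2=0\}}$, so
\begin{equation}\label{lapg}
\Delta g(n)=\tfrac1N1_{\{n_2=0\}}-1_{\{n=0\}}.
\end{equation}
Also $\sinh(q_k/N)\ge2\sin(\pi k/N)\ge4\min(k,N-k)/N$ for $0<k<N$, whence
\begin{equation}\label{g0}
g(0)\le\tfrac14(1+\log N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ms}]
Let
\[
v_t(n)=\sum_{r<t}g(n-Z_r)+\frac1N\sum_{m\notin A(t-1)}(n_2-m_2)_+.
\]
By \eqref{lapg}, the Laplacian of the first term at $n$ is the fraction
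of the row of $n$ taken up by $Z_1,\dots,Z_{t-1}$, minus $1$ if $n$ is
one of these sites. The Laplacian of the second term is the fraction of
that row which is vacant. Hence $\Delta v_t=0$ on $A(t-1)$. The second
term vanishes on $A(0)$, so \eqref{mean} applies and
$\ee\,v_t(Z_t)=0$. (These variables take finitely many values, since
$Y_t\le t$.)

To evaluate the second term at $Z_t$, sum over all $m$ with $m_2\ge1$
and subtract the occupied sites. The result is
\[
\frac{Y_t(Y_t-1)}2-\frac1N\sum_{r<t}\big(Y_t-Y_r\wedge Y_t\big).
\]
In terms of $G(n,m)=g(n-m)+(n_2\wedge m_2)/N$, we therefore have
\[
2v_t(Z_t)=Y_t^2-2h_tY_t+2\sum_{r<t}G(Z_r,Z_t)+G(Z_t,Z_t)-g(0).
\]
Summing over $t$ and taking expectations gives
\begin{equation}\label{identity}
\ee\sum_{t\le T}(Y_t-h_t)^2+\ee\sum_{r,t\le T}G(Z_r,Z_t)
=Tg(0)+\sum_{t\le T}h_t^2.
\end{equation}
Since $g$ is positive definite, and $j$ rows hold at most $jN$ particles,
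\[
\sum_{r,t\le T}G(Z_r,Z_t)
\ge\frac1N\sum_{j\ge0}\big(\#\{t\le T:Y_t>j\}\big)^2
\ge\frac1N\sum_{j\ge0}(T-jN)_+^2
\ge\frac{T^2}{2N}+\frac{T^3}{3N^2}.
\]
The last step is the trapezoid inequality
$\sum_{j\ge0}f(j)\ge\frac12f(0)+\int_0^\infty f(u)\,du$ for convex $f$.
On the other hand, expanding the square gives
\[
\sum_{t\le T}h_t^2\le\frac T4+\frac{T^2}{2N}+\frac{T^3}{3N^2}.
\]
So the first term of \eqref{identity} is at most $T(g(0)+\frac14)$, and
by \eqref{g0} this is at most $T\log N$.
\end{proof}

\section{Proof of Theorem \ref{circle}}

Fix an integer $b\ge y_0$ such that $\f$ is supported in $y\le b-1$.
From now on $N$ is large, and constants may depend on $\f$, $y_0$ and $b$.

If the rows below a vacant site are full, then by rotation symmetry the
next particle stops at that site with probability at least $1/N$. Thus
almost surely every site is eventually occupied, and we may define the
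rescaled arrival time $\tau$ on the half-cylinder by
\[
\tau=t/N^2\quad\text{on }Q_N(Z_t).
\]
On this square $N(y-\tau)$ is within $1$ of $Y_t-h_t$. By Theorem
\ref{ms}, for every $s>0$,
\begin{equation}\label{J}
J(s):=\int_{\{\tau\le s\}}(\tau-y)^2
\qquad\text{satisfies}\qquad \ee J(s)\le\frac{4s\log N}{N^2}.
\end{equation}

\begin{lemma}\label{events}
Let $\e=N^{-4/7}$ and $B=\{\tau\le b\}\cup\{y\le b\}$. The events
\[
\cE=\Big\{\int_B(\tau-y)^2\le\e^3\Big\},\qquad
\cH=\{Y_t\le(b+1)N\text{ for all }t\le bN^2\}
\]
satisfy $\cE\subset\cH$, $\pp(\cH^c)=O(N^{-1}\log N)$ and
$\pp(\cE^c)=O(N^{-1/7}\log N)$.
\end{lemma}

\begin{proof}
Each probability bound is Markov's inequality applied to \eqref{J}. If
$\cH$ fails, the connected set $A(bN^2)$ meets every row up to
$(b+1)N$, so
\[
J(b)\ge\frac1N\int_b^{b+1}(y-b)^2\,dy=\frac1{3N}>\e^3.
\]
This gives the first two assertions.

Put $\lambda=N^{1/7}\ge2b$. If $s\ge\lambda$ and some square in
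$\{y\le b\}$ has $s<\tau\le2s$, then $J(2s)\ge s^2/(4N^2)$. This has
probability $O(s^{-1}\log N)$. Summing over
$s=\lambda,2\lambda,4\lambda,\dots$ shows that
$B\subset\{\tau\le\lambda\}$ except with probability
$O(\lambda^{-1}\log N)$. Outside another event of probability
$O(\lambda^{-1}\log N)$, we have $J(\lambda)\le\lambda^2/N^2=\e^3$.
\end{proof}

Next we compare the discrepancy with a martingale. Set
\[
u_t=\frac{Y_t}N-\frac t{N^2},\qquad
\zeta_k(t)=e^{2\pi ikX_t/N+q_ku_t}.
\]
By \eqref{mean}, $\ee(\zeta_k(t)\mid\cF_{t-1})=0$ for $0<|k|<N$. Note
that $\zeta_0=1$, and that $q_k=2\pi|k|+O(N^{-2})$ for fixed $k$. For
real $s\ge0$ let
\begin{align*}
D_s&=N\big(1_{\{\tau\le s\}}-1_{\{y\le s\}}\big),\\
M(s)&=\frac1N\sum_{t\le sN^2}\ \sum_{0<|k|\le K}
\alpha_k(s)\,e^{q_k(t/N^2-s)}\,\zeta_k(t).
\end{align*}

\begin{lemma}\label{replace}
On $\cE$ we have $\int D_s\,\f=M(s)+O(N^{-1/7})$, uniformly in
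$0\le s\le b$.
\end{lemma}

\begin{proof}
Let $\psi$ be the step function whose value on $Q_N(n)$ is
\[
\sum_{0<|k|\le K}\alpha_k(s)\,e^{2\pi ikn_1/N+q_k(n_2/N-s)}.
\]
It has mean zero on each horizontal circle, so $\int D_s\psi=M(s)$.
Counting squares gives $|\int D_s|\le1/N$. It remains to bound
$\int D_s(\f-\alpha_0(s)-\psi)$.

The set $\Sigma=\{D_s\ne0\}$ lies in $B$, and also in $\{y\le b+1\}$
because $\cE\subset\cH$. At its points $s$ lies between $y$ and $\tau$.
Hence on $\Sigma$,
\[
|\f-\alpha_0(s)-\psi|\le C\big(|y-s|+1/N\big),\qquad |y-s|\le|\tau-y|.
\]
Split $\Sigma$ according to whether $|y-s|\le\e$. As $1/N\le\e$,
\[
N\int_\Sigma\big(|y-s|+1/N\big)
\le4N\e^2+\frac{2N}\e\int_B(\tau-y)^2\le6N\e^2=6N^{-1/7}.\qedhere
\]
\end{proof}

The next lemma will serve for both theorems. Its proof needs no
estimate of harmonic measure, because the cross terms in the quadratic
variation are, up to a small error, martingale differences themselves.

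\begin{lemma}\label{clt}
Fix $0<a\le b$ and Lipschitz functions $c_k$ on $[0,a]$, for
$0<|k|\le K$. Suppose that the deterministic numbers
$c_{k,t}=c_k(t/N^2)+O(1/N)$ satisfy $c_{-k,t}=\overline{c_{k,t}}$. Then
\[
\frac1N\sum_{t\le aN^2}\ \sum_{0<|k|\le K}c_{k,t}\,\zeta_k(t)
\]
converges in law to a centered Gaussian of variance
$\sigma^2=\sum_k\int_0^a|c_k(y)|^2\,dy$.
\end{lemma}

\begin{proof}
Let $\chi_t$ be the indicator that $Y_r\le(b+1)N$ for all $r<t$, and put
\[
d_t=\frac{\chi_t}N\sum_kc_{k,t}\,\zeta_k(t),\qquad t\le aN^2.
\]
These are real martingale differences, and on $\cH$ their sum is the
variable in the statement. If $\chi_t=1$ then $Y_t\le(b+1)N+1$, so
$|u_t|\le C$ and
$\zeta_k(t)\zeta_l(t)=\zeta_{k+l}(t)+O(|u_t|)$. Thus $|d_t|\le C/N$, and
$V=\sum_td_t^2$ equals
\[
\frac1{N^2}\sum_t\chi_t\sum_k|c_{k,t}|^2
+\frac1{N^2}\sum_t\chi_t\sum_{k+l\ne0}c_{k,t}c_{l,t}\,\zeta_{k+l}(t)
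+O\Big(\frac1{N^2}\sum_t|u_t|\Big).
\]
The first term is bounded, and on $\cH$ it is $\sigma^2+O(1/N)$. The
second is a sum of $O(N^2)$ martingale differences of size $O(N^{-2})$,
so its mean square is $O(N^{-2})$. The third has mean square
$O(N^{-2}\log N)$, by Cauchy--Schwarz and Theorem \ref{ms}. Therefore
\begin{equation}\label{V}
\ee(V-\sigma^2)^2=O(N^{-1}\log N).
\end{equation}
For fixed real $\theta$, the martingale property and the expansion
$\log(1+iz)=iz+z^2/2+O(|z|^3)$ give
\[
1=\ee\prod_t(1+i\theta d_t)
=\ee\exp\Big(i\theta\sum_td_t+\tfrac12\theta^2V+O(1/N)\Big).
\]
Since $V\le C$, \eqref{V} now shows that
$\ee\exp(i\theta\sum_td_t)\to e^{-\theta^2\sigma^2/2}$.
\end{proof}

For $T=\lfloor y_0N^2\rfloor$, the functions $D_{N,T}$ and $D_{y_0}$
differ only on a strip of height at most $N^{-2}$. So Lemma
\ref{replace} gives
\begin{equation}\label{end1}
\int D_{N,T}\,\f=M(y_0)+O(N^{-1/7})\quad\text{on }\cE.
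\end{equation}
Apply Lemma \ref{clt} to $M(y_0)$, with $a=y_0$ and
$c_k(y)=\alpha_k(y_0)e^{2\pi|k|(y-y_0)}$. The resulting $\sigma^2$ is
the variance in Theorem \ref{circle}, and $\pp(\cE)\to1$. \qed

\section{Proof of Theorem \ref{gff}}

On $Q_N(Z_t)$ we have $L_N=N(\tau-y)+N^{-1}\sum_{j\le t}(\xi_j-1)$.
Hence $\int L_N\,\f=U+W$, where
\[
U=N\int(\tau-y)\f,\qquad
W=\frac1N\sum_{t\ge1}(\xi_t-1)w_t,\qquad
w_t=\int_{\{\tau\ge t/N^2\}}\f.
\]
Almost surely only finitely many $w_t$ are nonzero. The growth term $U$
will supply the modes $k\ne0$, and the clock term $W$ the mode $k=0$.

On the support of $\f$ we have $y\le b-1$, and so
\[
N(\tau-y)=-\int_0^bD_s\,ds+N(\tau-b)_+,\qquad (\tau-b)_+\le(\tau-y)^2.
\]
On $\cE$, the term $N(\tau-b)_+$ therefore contributes
$O(N\e^3)=O(N^{-5/7})$ to $U$. By Lemma \ref{replace},
$U=U'+O(N^{-1/7})$ on $\cE$, where
\[
U'=-\int_0^bM(s)\,ds
=-\frac1N\sum_{t\le bN^2}\ \sum_{0<|k|\le K}\zeta_k(t)
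\int_{t/N^2}^b\alpha_k(s)e^{q_k(t/N^2-s)}\,ds.
\]
Lemma \ref{clt}, with $a=b$ and $c_k=-\beta_k$, shows that $U'$ has a
centered Gaussian limit of variance
$\sum_{0<|k|\le K}\int_0^\infty|\beta_k|^2\,dy$.

In $W$ we replace $w_t$ by the deterministic number
$\beta_0(t/N^2)=\int_{\{y\ge t/N^2\}}\f$, and set
\[
W'=\frac1N\sum_{t\le bN^2}(\xi_t-1)\,\beta_0(t/N^2).
\]
This is a sum of independent variables. By Lyapunov's theorem it has a
centered Gaussian limit of variance $\int_0^\infty\beta_0^2\,dy$. The
differences $w_t-\beta_0(t/N^2)$ are bounded, and a point $(x,y)$
contributes to at most $N^2|\tau-y|+1$ of them. Since the $\xi_t$ are
independent of $\cF_\infty$,
\[
\ee\big((W-W')^2\mid\cF_\infty\big)
=\frac1{N^2}\sum_{t\ge1}\big(w_t-\beta_0(t/N^2)\big)^2
\le C\int\big(|\tau-y|+N^{-2}\big)|\f|.
\]
On $\cE$ the right side is $O(\e^{3/2})=O(N^{-6/7})$, by
Cauchy--Schwarz. Chebyshev's inequality gives
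$\pp(\cE\cap\{|W-W'|>N^{-1/7}\})=O(N^{-4/7})$.

Altogether, with probability $1-O(N^{-1/7}\log N)$,
\begin{equation}\label{end2}
\int L_N\,\f=U'+W'+O(N^{-1/7}).
\end{equation}
The variable $U'$ depends only on the walks and $W'$ only on the clock.
They are independent, so their sum has a centered Gaussian limit of
variance $S^2(\f)$. \qed

\section{Further remarks and questions}

Theorem \ref{gff} is accompanied in \cite{JLS} by an error bound
$O(N^{-2/15})$ for the distribution function. Our estimates give the
slightly better bound $O(N^{-1/7}\log N)$, whenever the limiting
variance is positive. To see this, we use the theorem of Heyde and
Brown \cite{HB}, as \cite{JLS} does. For real martingale differences
$d_t$ with $\sigma_N^2=\sum_t\ee d_t^2>0$ and
$V'=\sum_t\ee(d_t^2\mid\cF_{t-1})$, it states that
\[
\sup_x\Big|\pp\Big(\sum_td_t\le\sigma_Nx\Big)-\Phi(x)\Big|
\le C\sigma_N^{-4/5}
\Big(\sum_t\ee d_t^4+\ee(V'-\sigma_N^2)^2\Big)^{1/5}.
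\]
Here $\Phi$ is the standard normal distribution function and $C$ is
absolute.

In Lemma \ref{clt}, orthogonality gives
$\ee(V-V')^2\le\sum_t\ee d_t^4=O(N^{-2})$. By \eqref{V}, both
$\ee(V'-\sigma_N^2)^2$ and $(\sigma_N^2-\sigma^2)^2$ are then
$O(N^{-1}\log N)$. So when $\sigma>0$ the lemma holds with error
$O((N^{-1}\log N)^{1/5})$. The Berry--Esseen theorem gives error
$O(1/N)$ for $W'$. If $U'$ or $W'$ has limiting variance zero, the
corresponding $\alpha_k$ vanish and that variable is identically zero.
Errors add under independent sums, so \eqref{end2} and the boundedness
of the Gaussian density yield the bound $O(N^{-1/7}\log N)$.

By \eqref{end1}, the same bound holds in Theorem \ref{circle}. That
theorem is stated in \cite{JLS} without a rate. Its proof there reports
$O(N^{-1/5})$ using the logarithmic maximal bound, and we do not recover
this exponent.

The proof of Theorem \ref{ms} also applies to $\Z_N^{d-1}\times\Z$ for
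$d\ge3$. One replaces the row size $N$ by $N^{d-1}$, including in
$h_t$, and defines $g$ by summing over nonzero $k\in\Z_N^{d-1}$, with
$\sinh^2(q_k/2N)=\sum_i\sin^2(\pi k_i/N)$. Taking $|k_i|\le N/2$, we get
\[
g(0)\le CN^{2-d}\sum_{k\ne0}|k|^{-1}\le C_d.
\]
Thus the mean square fluctuation is bounded, as Meakin and Deutch
observed for $d=3$.

It is natural to ask whether a version of \eqref{identity} gives an
equally short treatment of the point source in $\Z^2$. In that setting
the count of particles above each row would have to be replaced by a
comparison with discrete disks.

\begin{thebibliography}{JLS14}

\bibitem[AG]{AG} A. Asselah and A. Gaudilli\`ere, From logarithmic to
subdiffusive polynomial fluctuations for internal DLA and related growth
models, arXiv:1009.2838; Sublogarithmic fluctuations for internal DLA,
\emph{Ann. Probab.} 41 (2013), 1160--1179.

\bibitem[BSY]{BSY} A. Bou-Rabee, V. Silvestri and A. Yadin, Gaussian
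fluctuations for Internal DLA on cylinders, arXiv:2604.21142 (2026).

\bibitem[Br]{Br} H. Br\'ezis, Monotonicity methods in Hilbert spaces and
some applications to nonlinear partial differential equations, in
\emph{Contributions to Nonlinear Functional Analysis}, Academic Press,
1971, 101--156.

\bibitem[HB]{HB} C. C. Heyde and B. M. Brown, On the departure from
normality of a certain class of martingales, \emph{Ann. Math. Statist.}
41 (1970), 2161--2165.

\bibitem[JLS]{JLS} D. Jerison, L. Levine and S. Sheffield, Internal DLA
for cylinders, arXiv:1310.5063 (2013).

\bibitem[JLS12]{JLS12} D. Jerison, L. Levine and S. Sheffield,
Logarithmic fluctuations for internal DLA, \emph{J. Amer. Math. Soc.} 25
(2012), 271--301.

\bibitem[JLS14]{JLS14} D. Jerison, L. Levine and S. Sheffield, Internal
DLA and the Gaussian free field, \emph{Duke Math. J.} 163 (2014),
267--308.

\bibitem[LBG]{LBG} G. F. Lawler, M. Bramson and D. Griffeath, Internal
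diffusion limited aggregation, \emph{Ann. Probab.} 20 (1992),
2117--2140.

\bibitem[LP]{LP} L. Levine and Y. Peres, Spherical asymptotics for the
rotor-router model in $\Z^d$, arXiv:math/0503251 (2005).

\bibitem[LS]{LS} L. Levine and V. Silvestri, How long does it take for
Internal DLA to forget its initial profile?, \emph{Probab. Theory
Related Fields} 174 (2019); arXiv:1801.08533.

\bibitem[McL]{McL} D. L. McLeish, Dependent central limit theorems and
invariance principles, \emph{Ann. Probab.} 2 (1974), 620--628.

\bibitem[MD]{MD} P. Meakin and J. M. Deutch, The formation of surfaces
by diffusion limited annihilation, \emph{J. Chem. Phys.} 85 (1986),
2320--2325.

\end{thebibliography}

\end{document}
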